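\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of Buchanan's condition]{A short proof of Buchanan's condition on the Jones polynomial of a fibered positive link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Buchanan's theorem that the Jones polynomial of a fibered positive link with $n$ components satisfies $\max\deg V\leq 4\min\deg V+\frac{n-1}{2}$. The original analysis of Balanced diagrams is replaced by a direct count of curves, based on the fact that the permutation $(12)(34)$ preserves every way of dividing four points into two pairs.
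\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

We would like simple ways to show that a link has no positive diagram. Buchanan \cite{Bu22} found one for fibered links: if such a link is positive, then the minimum degree of its Jones polynomial bounds the maximum degree. This was enough to decide positivity for the last seven open cases among knots with at most $12$ crossings.

The difficulty lies in bounding the number of $B$-circles of a positive diagram. In \cite{Bu22}, crossings are first smoothed away to reach a \emph{Balanced} diagram. One induction, with a case analysis, shows that Balanced diagrams are \emph{synchronized}, and a second shows that they have as many $B$-circles as components. The extensions of the bound to other positive links in \cite{Bu23,Bu25} also pass through Balanced diagrams. Can we count the $B$-circles directly?

\subsection{Main Results}

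We can, and this gives a short proof of the following.

\medskip
\noindent\textbf{Theorem \ref{main}} (Buchanan \cite{Bu22})\textbf{.} \textit{A fibered positive link with $n$ components satisfies
$$\max\deg V\leq 4\min\deg V+\frac{n-1}{2}.$$
In particular, a fibered positive knot satisfies $\max\deg V\leq4\min\deg V$.}
\medskip

We pass from the diagram to its $B$-state by smoothing, at each step, all the crossings between one pair of Seifert circles. A step with $k$ crossings gains at most $k-1$ closed curves, and gains none when $k=2$. Adding up these gains proves the theorem. The only results we quote are Kauffman's state sum and the description of positive diagrams of fibered links (Theorem \ref{tree}). Both are also used in \cite{Bu22}.

\begin{remark}
The plan of bounding the number of $B$-circles and then applying the state sum is Buchanan's. So is the inequality of Theorem \ref{key} in the fibered case, and so is the observation that the crossings between two Seifert circles then separate the diagram. The fact about pairings of four points is classical: it is the reason that Conway mutation preserves the number of components and the Kauffman bracket (see \cite[Chapter 3]{Li}). Our contribution is the argument of Section \ref{keyproof}.
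\end{remark}

\section{Bound on the maximum degree of the Jones polynomial}

For a positive diagram $D$ of an oriented link, we write:
\begin{itemize}
\item $c$ for the number of crossings,
\item $n$ for the number of link components,
\item $s$ for the number of $A$-circles, the circles obtained by $A$-smoothing every crossing (Figure \ref{smoothings}),
\item $|B|$ for the number of $B$-circles, obtained by $B$-smoothing every crossing,
\item $V$ for the Jones polynomial.
\end{itemize}
Since $D$ is positive, its $A$-circles are its Seifert circles. In particular, each crossing joins two different $A$-circles.

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,scale=0.65]
\draw (1,-1)--(0.17,-0.17) (-0.17,0.17)--(-1,1);
\draw (-1,-1)--(1,1);
\draw (3,-1) to[out=45,in=-45] (3,1);
\draw (5,-1) to[out=135,in=-135] (5,1);
\draw (7,-1) to[out=45,in=135] (9,-1);
\draw (7,1) to[out=-45,in=-135] (9,1);
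\foreach \x in {0,4,8}{\foreach \y in {-1,1}{
  \fill[red] (\x-1,\y) circle (4pt);
  \fill[blue] (\x+1,\y) circle (4pt);}}
\end{tikzpicture}
\caption{From left to right, a positive crossing with both strands directed upward, the $A$-smoothing, and the $B$-smoothing. In each picture the two left ends are red and the two right ends are blue.}
\label{smoothings}
\end{figure}

\begin{definition}
The \textbf{reduced $A$-state graph} of $D$ has one vertex for each $A$-circle, and one edge for each pair of $A$-circles joined by at least one crossing.
\end{definition}

\begin{theorem}[Stoimenow {\cite[proof of Corollary 1]{St}}; see also \cite{Cr,Fu}]\label{tree}
The link represented by a positive diagram is fibered if and only if the reduced $A$-state graph of that diagram is a tree.
\end{theorem}

The theorem is stated in this form in \cite[Theorem 2.2]{KMMS}.

\subsection{Degrees from the state sum}

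The next lemma is standard \cite[Chapter 5]{Li}. We include its proof for completeness.

\begin{lemma}\label{degrees}
For a positive diagram,
$$\min\deg V=\frac{c-s+1}{2}\qquad\text{and}\qquad\max\deg V\leq c+\frac{|B|-1}{2}.$$
\end{lemma}

\begin{proof}
A state $\sigma$ is a choice of smoothing at every crossing. Let $b(\sigma)$ be its number of $B$-smoothings and $|\sigma|$ its number of circles. The writhe is $c$, so Kauffman's formula \cite{Ka} reads
$$V=(-1)^c\sum_\sigma t^{(c+b(\sigma))/2}\bigl(-t^{1/2}-t^{-1/2}\bigr)^{|\sigma|-1}.$$
The extreme exponents in the term of $\sigma$ are $\frac12\bigl(c+b(\sigma)\pm(|\sigma|-1)\bigr)$.

Changing one smoothing changes $|\sigma|$ by one. Hence $|\sigma|\leq|B|+c-b(\sigma)$, which gives the upper bound. Starting instead from the all-$A$ state, the first change merges two circles, so $|\sigma|\leq s+b(\sigma)-2$ whenever $b(\sigma)\geq1$. The exponent $\frac12(c-s+1)$ of the all-$A$ state is therefore smaller than every exponent coming from another state.
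\end{proof}

\subsection{Cuts and $B$-circles}

\begin{definition}
Color each $A$-circle of $D$ red or blue. The set of all crossings that join a red circle to a blue circle is called a \textbf{cut}.
\end{definition}

\begin{theorem}\label{key}
Suppose that the crossings of a positive diagram are partitioned into $r$ cuts, each containing at least two crossings. Then
$$|B|\leq n+2c-4r.$$
\end{theorem}

We prove this in Section \ref{keyproof}. First we deduce the main result from it.

\begin{theorem}[Buchanan \cite{Bu22}]\label{main}
A fibered positive link with $n$ components satisfies
$$\max\deg V\leq 4\min\deg V+\frac{n-1}{2}.$$
In particular, a fibered positive knot satisfies $\max\deg V\leq4\min\deg V$.
\end{theorem}

\begin{proof}
Choose a positive diagram with as few crossings as possible. It has no nugatory crossing, since untwisting one would leave the other crossings positive. By Theorem \ref{tree}, its reduced $A$-state graph is a tree, and so has $s-1$ edges.

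Delete one edge of the tree, and color the two remaining pieces red and blue. The resulting cut consists of exactly the crossings that correspond to the deleted edge. There are at least two of these, because a single crossing joining the red part of the diagram to the blue part would be nugatory. Doing this for each edge partitions the crossings into $s-1$ cuts. By Lemma \ref{degrees} and Theorem \ref{key},
\begin{align*}
\max\deg V&\leq c+\frac{n+2c-4(s-1)-1}{2}\\
&=2(c-s+1)+\frac{n-1}{2}\\
&=4\min\deg V+\frac{n-1}{2}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The same argument gives the main theorem of \cite{Bu25}. There the reduced $A$-state graph is connected and has exactly one cycle, of even length $2\ell$. Each of the $s-2\ell$ edges off the cycle gives a cut as above, and so does any pair of edges on the cycle. Pairing off the edges of the cycle, we may take $r=s-\ell$, and we obtain
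$$\max\deg V\leq4\min\deg V+\frac{n-1}{2}+2\ell-2.$$
This is the bound of \cite{Bu25}, where $\ell$ is shown to be the leading coefficient of the Conway polynomial.
\end{remark}

\subsection{The seven knots with $12$ crossings}

We recall the application made in \cite{Bu22}, which also reports that Stoimenow reached the same conclusion independently. The knots
$$12_{n148},\quad 12_{n276},\quad 12_{n329},\quad 12_{n366},\quad 12_{n402},\quad 12_{n528},\quad 12_{n660}$$
are fibered. For each of them, one of the two mirror images has $\min\deg V=3$ and $\max\deg V=13$, so it is not positive by Theorem \ref{main}. The other has $\min\deg V=-13$. It is not positive either, by Lemma \ref{degrees}, since a connected diagram has $c\geq s-1$.

\section{Proof of Theorem \ref{key}}\label{keyproof}

\noindent\textbf{Theorem \ref{key}.} \textit{Suppose that the crossings of a positive diagram are partitioned into $r$ cuts, each containing at least two crossings. Then $|B|\leq n+2c-4r$.}

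\begin{proof}
Regard the diagram as $n$ closed curves that pass straight through the crossings. Take the cuts one at a time, and at each step $B$-smooth all the crossings of the current cut. After $r$ steps the curves have become the $B$-circles. So it suffices to show that the step for a cut $X$ with $k$ crossings increases the number of closed curves by at most $2k-4$.

Let every smoothing take place in a small disk around its crossing. Using the coloring that defines $X$, give each arc outside the disks the color of its $A$-circle in the original diagram. There are two kinds of disk.
\begin{itemize}
\item At a crossing not in $X$, all four ends have the same color. A curve keeps its color as it passes through this disk, whether or not the crossing was smoothed at an earlier step.
\item At a crossing in $X$, two ends are red and two are blue. The crossing and its $B$-smoothing are the two ways of joining the red ends to the blue ends (Figure \ref{smoothings}), so they differ by exchanging the two red ends.
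\end{itemize}
Erase the strands inside the $k$ disks of $X$. We are left with some closed curves, which the step does not affect, together with $k$ red paths and $k$ blue paths. Both before and after the step, the strands in the disks join these paths into closed curves on which red and blue paths alternate.

\smallskip
\emph{Case $k\geq3$.} Before the step, the paths form at least one closed curve. After it they form at most $k$, since each curve contains a red path. The increase is at most $k-1\leq2k-4$.

\smallskip
\emph{Case $k=2$.} Label the red ends $1,2$ at one crossing and $3,4$ at the other. The effect of the step is to reattach the red ends to the blue ends through the permutation $\pi=(12)(34)$. The two red paths pair off the red ends in one of three ways, and $\pi$ preserves each of them:
$$12\,|\,34\mapsto21\,|\,43,\qquad 13\,|\,24\mapsto24\,|\,13,\qquad 14\,|\,23\mapsto23\,|\,14.$$
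So relabeling the red ends by $\pi$ turns the new pattern of connections among the eight ends into the old one. The number of closed curves is unchanged, and the increase is $0=2k-4$.
\end{proof}

\end{document}
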